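\documentclass[a4paper,11pt]{amsart}
\usepackage{enumitem,amsmath,amssymb,amsthm}
\usepackage[margin=2.44cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{setup}[thm]{Setup}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\sm}{\setminus}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ind}{\mathbf i}

\title{Hamilton $\ell$-cycles in hypergraphs far below the Dirac threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k-\ell\ge 2$ divide $k$ and let $\gamma>0$. We characterise the large $k$-uniform hypergraphs with minimum codegree at least $\frac{n}{2(k-\ell)}+\gamma n$ which contain a Hamilton $\ell$-cycle, and deduce that they can be recognised in polynomial time. Garbe and Mycroft obtained results of this kind for $(k,\ell)=(4,2)$ and codegree close to $n/2$. We also show that the problem is NP-complete if the constant $\frac1{2(k-\ell)}$ is lowered by $\frac1k$. Our results complete the classification, asked for by Garbe and Mycroft, of the pairs $(k,\ell)$ for which the Hamilton $\ell$-cycle problem is tractable below the Dirac threshold.
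\end{abstract}

\maketitle

\section{Introduction}

It is NP-complete to decide whether a graph has a Hamilton cycle~\cite{Karp}, but by Dirac's theorem~\cite{Dirac} the question is trivial for graphs on $n\ge3$ vertices with minimum degree at least $n/2$. There is little room between these two regimes, since the problem is still NP-complete at minimum degree $(\frac12-\eps)n$~\cite{DHK}. This paper concerns hypergraphs, for which there can be a wide range of degrees in which the problem is neither trivial nor hard.

A \emph{$k$-graph} is a hypergraph whose edges have $k$ vertices. Its \emph{minimum codegree} $\delta(H)$ is the least number of edges containing a set of $k-1$ vertices. For $1\le\ell<k$, an \emph{$\ell$-cycle} is a $k$-graph with a cyclic ordering of its vertices in which the edges are intervals and successive edges share exactly $\ell$ vertices. A \emph{Hamilton $\ell$-cycle} of $H$ is an $\ell$-cycle in $H$ covering every vertex.

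\subsection{Previous work}

The \emph{Dirac threshold} is the least minimum codegree forcing a Hamilton $\ell$-cycle when $k-\ell$ divides $n$. If $k-\ell$ divides $k$ then it is $n/2+o(n)$, by a theorem of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}. Otherwise it is $c_{k,\ell}\,n+o(n)$, where $c_{k,\ell}=1/(\lceil\frac k{k-\ell}\rceil(k-\ell))$; this was proved in full generality by K\"uhn, Mycroft and Osthus~\cite{KMO}. For exact thresholds see H\`an, Han and Zhao~\cite{HHZ}, Lu and Yuan~\cite{LY} and the references there.

A construction of Karpi\'nski, Ruci\'nski and Szyma\'nska gives hardness below the second of these values (see also~\cite[Theorem~1.2]{GM}).

\begin{thm}[\cite{KRS}]\label{thm:KRS}
For $k\ge3$, $1\le\ell<k$ and $c<c_{k,\ell}$, it is NP-hard to decide whether a $k$-graph on $n$ vertices with $\delta(H)\ge cn$ has a Hamilton $\ell$-cycle.
\end{thm}

This leaves the case in which $k-\ell$ divides $k$, and codegrees between $n/k$ and $n/2$. Garbe and Mycroft~\cite{GM} showed that for $\ell=k-1$ the problem is hard up to $n/2-O(1)$, whereas one other case behaves differently.

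\begin{thm}[\cite{GM}]\label{thm:GM}
There is $\eps>0$ such that one can decide in polynomial time whether a $4$-graph on $n$ vertices with $\delta(H)\ge(\frac12-\eps)n$ has a Hamilton $2$-cycle.
\end{thm}

They derived this from their main theorem, which characterises the Hamiltonian $4$-graphs in this range by a condition on all bipartitions of the vertex set. They suggested that partitions with more parts might give a characterisation down to codegree $n/4$. They also asked for which $(k,\ell)$ the problem is tractable linearly below the Dirac threshold.

The analogous question for perfect matchings is well understood. That problem is hard below codegree $n/k$, by work of Szyma\'nska~\cite{Szy}, and tractable from $n/k$ onwards, by work of Keevash, Knox and Mycroft~\cite{KKM} and Han~\cite{Han}.

\subsection{New results}

We treat all the remaining pairs $(k,\ell)$. Throughout the paper we assume that
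\[ s:=k-\ell\ge2\qquad\text{and}\qquad k=st\ \text{ for an integer }t\ge2. \]
A \emph{block} is a set of $s$ vertices. A \emph{closed walk} is a cyclic sequence of blocks in which the union of any $t$ consecutive blocks is an edge. So an $\ell$-cycle is a closed walk whose blocks are pairwise disjoint. A closed walk is \emph{$K$-simple} if any two of its blocks at distance at most $K$ are disjoint.

\begin{definition}
A partition $\cP$ of $V(H)$ is \emph{$K$-good} if there is a $K$-simple closed walk which contains exactly $|P|$ vertices of each part $P\in\cP$, counted with multiplicity.
\end{definition}

A Hamilton $\ell$-cycle shows that every partition is $K$-good. Our main theorem is a converse which needs only partitions with boundedly many parts.

\begin{thm}\label{thm:main}
For every $\gamma>0$ there is $K=K(k,\ell,\gamma)$ such that the following holds. Let $H$ be a $k$-graph on $n\ge K$ vertices with
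\[ \delta(H)\ge\Big(\frac1{2(k-\ell)}+\gamma\Big)n. \]
Then $H$ has a Hamilton $\ell$-cycle if and only if every partition of $V(H)$ into at most $K$ parts is $K$-good.
\end{thm}

The proof shows that only polynomially many partitions need to be examined.

\begin{thm}\label{thm:algo}
For fixed $k$, $\ell$ and $\gamma>0$ there is a polynomial-time algorithm which decides whether a $k$-graph on $n$ vertices with $\delta(H)\ge(\frac1{2(k-\ell)}+\gamma)n$ has a Hamilton $\ell$-cycle.
\end{thm}

For $t=2$ the constant is $1/k$, which matches Theorem~\ref{thm:KRS}. The analogy with perfect matchings suggests that $1/k$ might be correct for every $t$. This is false for all $t\ge4$ unless $\mathrm P=\mathrm{NP}$, and Theorem~\ref{thm:algo} is in fact close to optimal.

\begin{thm}\label{thm:hard}
If $t\ge4$ and $c<\frac1{2(k-\ell)}-\frac1k+\frac1{tk}$, then it is NP-complete to decide whether a $k$-graph on $n$ vertices with $\delta(H)\ge cn$ has a Hamilton $\ell$-cycle.
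\end{thm}

Let $c^*(k,\ell)$ be the infimum of those $c$ for which the problem restricted to $\delta(H)\ge cn$ lies in~P. Theorems~\ref{thm:KRS},~\ref{thm:algo} and~\ref{thm:hard} give the following.

\begin{coro}\label{cor:threshold}
If $\mathrm P\ne\mathrm{NP}$ and $k-\ell\ge2$ divides $k$, then
\[ \frac1{2(k-\ell)}-\frac1k<c^*(k,\ell)\le\frac1{2(k-\ell)}\le\frac14 . \]
\end{coro}

In particular, the upper bound is asymptotically sharp as $t\to\infty$. Together with the results quoted above, this answers the question of Garbe and Mycroft: if $\mathrm P\ne\mathrm{NP}$, then the problem is tractable linearly below the Dirac threshold precisely when $k-\ell$ is at least $2$ and divides~$k$.

Our proof uses the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}, and the space barriers and lattices developed for matchings in~\cite{Han,KKM,KM}. Treating connectivity, space and divisibility separately is in the spirit of the Hamilton frameworks of Lang and Sanhueza-Matamala~\cite{LS}. The main new step is a rigidity statement: above codegree $n/2s$, a space barrier which holds for almost all relevant edges gives rise to an exact barrier, governed by arithmetic modulo $2$ or~$3$.

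\subsection{Organisation of the paper}

Section~\ref{sec:prelim} contains notation and a stronger form of Theorem~\ref{thm:main}. In Section~\ref{sec:proof} we deduce this from three lemmas. The connecting and absorbing lemmas are proved in Section~\ref{sec:nonext}, and the structure lemma in Section~\ref{sec:ext}. Sections~\ref{sec:algo} and~\ref{sec:hard} contain the proofs of Theorems~\ref{thm:algo} and~\ref{thm:hard}, and Section~\ref{sec:conc} describes what remains open.

\section{Frames and test partitions}\label{sec:prelim}

\subsection{Notation}

For a $(k-1)$-set $D$, let $N(D)$ be the set of vertices which complete it to an edge. We write $X+v$ and $X-v$ for adding and removing a vertex, and identify a collection of disjoint blocks with its union when convenient. If $f$ is a function on vertices, then $f(X)=\sum_{v\in X}f(v)$. A \emph{path} is a sequence of disjoint blocks in which any $t$ consecutive blocks form an edge, and \emph{cycle} means $\ell$-cycle.

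A \emph{frame} is a path $F=(B_1,\dots,B_t)$ with $t$ blocks; we say that $B_i$ is in \emph{position}~$i$. We write $F[i\to B]$ for the result of replacing $B_i$ by $B$. Two frames are \emph{adjacent} if they differ in one position. For a family $\cS$ of frames, $\cS-R$ consists of those which avoid the set $R$. The \emph{components} of $H-R$ are the components of the adjacency graph on all frames avoiding $R$. If the concatenation $FF'$ of two frames is a path in $H-R$, then replacing the blocks of $F$ by those of $F'$ in order runs through the edges of this path. So these edges are the vertex sets of frames in one component. A \emph{window} of $\cS$ is a set of $t-1$ blocks of a frame in~$\cS$.

\subsection{Test partitions}

Let $\cS$ be a union of components of $H-R$. Call $u,v\notin R$ equivalent if $\mathbf 1_u-\mathbf 1_v$ is an integer combination of the indicator vectors of frames in $\cS$. The equivalence classes are the \emph{lattice classes} of $\cS$. A \emph{basic set} of $\cS$ is a set
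\[ \{v: T\cup\{S+v\}\text{ is a window of }\cS\}, \]
where $T$ is a set of $t-2$ blocks and $S$ is an $(s-1)$-set. A set is \emph{$K$-elementary} if it is a singleton, or is a lattice class or basic set for some such $\cS$ and $R$ with $|R|\le K$. A \emph{$K$-test partition} is the partition of $V(H)$ generated by at most $K$ sets which are $K$-elementary.

\begin{thm}\label{thm:test}
For every $\gamma>0$ there is $K$ such that if $H$ is a $k$-graph on $n\ge K$ vertices with $\delta(H)\ge(\frac1{2s}+\gamma)n$, and every $K$-test partition is $K$-good, then $H$ has a Hamilton $\ell$-cycle.
\end{thm}

This implies Theorem~\ref{thm:main}, with $2^K$ in place of $K$.

\subsection{Asymptotic conventions and tools}

To avoid long hierarchies of constants, we prove Theorem~\ref{thm:test} by considering a sequence of counterexamples. The following setup is in force until the end of Section~\ref{sec:ext}.

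\begin{setup}
Fix $\gamma>0$ and put $\lambda=\frac1{2s}+\frac\gamma2$. For each $K\in\mathbb N$ let $H=H_K$ be a counterexample to the statement of Theorem~\ref{thm:test} for this $K$. Fix a non-principal ultrafilter on $\mathbb N$. All objects other than constants may depend on $K$, and an assertion means that the set of $K$ for which it holds lies in the ultrafilter.
\end{setup}

The word \emph{bounded} and the symbols $O$, $o$ and $\Omega$ are understood in this sense, and we identify a bounded quantity with its limit where only the limit matters. Thus a non-negative quantity is either $o(1)$ or $\Omega(1)$, and an \emph{unbounded} one exceeds every constant. An estimate which holds for every choice of some object holds uniformly, since we may make the worst choice for each $K$. Likewise, if structures of every constant size exist, then so does one of unbounded size.

A family of frames is \emph{dense} if it has $\Omega(n^k)$ members. It is \emph{plentiful} if no bounded set meets all its members, that is, if it has unboundedly many disjoint members. Every $(k-1)$-set has at least $(\lambda+\gamma/3)n$ neighbours outside any bounded set. In particular, we can replace any block of a frame while prescribing $s-1$ vertices of the new block.

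We use two standard tools. The first is the counting form of a theorem of Erd\H os~\cite{Erdos}, which follows from H\"older's inequality: a subset of density $\Omega(1)$ in a product of boundedly many unbounded sets contains an $\Omega(1)$ proportion of all \emph{boxes} (products of subsets) with given constant side lengths.

The second is the regularity lemma for graphs~\cite{Sze} and its weak version for $r$-graphs~\cite{Chung}. For each $\eps>0$, all but an $\eps$ proportion of the vertices of a large $r$-graph can be split into equal clusters, refining a given bounded partition. The number of clusters is bounded and at least $1/\eps$, and all but an $\eps$ proportion of the $r$-sets of clusters are \emph{$\eps$-regular}. This means that passing to subsets of relative size at least $\eps$ changes the density by at most $\eps$.

A \emph{hub} of a family $\cA$ of frames is a dense family $\cD\subseteq\cA$ such that any two disjoint $F,F'\in\cD$ have $\Omega(n^{3k})$ \emph{connections}, meaning paths $FF_1F_2F_3F'$ with $F_1,F_2,F_3\in\cA$.

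\begin{prop}\label{prop:hub}
Every dense family $\cA$ has a hub, and there is a path formed by concatenating $\Omega(n)$ frames of $\cA$.
\end{prop}

\begin{proof}
Join two disjoint frames if all $2^t$ ways of choosing a block from one of them in each position give members of $\cA$. Joined frames concatenate to a path in either order. By counting boxes, this graph has $\Omega(n^{2k})$ edges. So it has a subgraph of minimum degree $\Omega(n^k)$, in which the path can be built greedily. It also contains an $\eps$-regular pair of density $d\gg\eps$ whose sides have size $\Omega(n^k)$. Let $\cD$ consist of the frames on one side which are joined to at least a $d/2$ proportion of the other. Any two of them are linked by $\Omega(n^{3k})$ walks of length four. If the two are disjoint, then almost all these walks consist of disjoint frames.
\end{proof}

\section{Proof of Theorem~\ref{thm:test}}\label{sec:proof}

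\subsection{Components}

A family $\cC$ of frames is \emph{flexible} if for each $F\in\cC$ and each position $i$ there are $\Omega(n^s)$ blocks $B$ with $F[i\to B]\in\cC$. It is \emph{linked} if the adjacency graph on $\cC-R$ is connected for every bounded~$R$.

For bounded $R$, replacing the blocks of a frame one at a time shows that each component of $H-R$ has at least $cn^k$ frames, where $c>0$ depends only on $k$. So we may fix a bounded set $R_1$ which maximises the number of components of $H-R_1$. From now on `component' refers to $H-R_1$. If $\cC$ is a component and $R\supseteq R_1$ is bounded, then $\cC-R$ is a non-empty union of components of $H-R$, and by maximality it is a single one. Hence every component is flexible and linked.

\begin{lemma}[Connecting lemma]\label{lem:connect}
Let $\cC$ be flexible and linked, and let $\chi$ map $V(H)$ to an abelian group $\Gamma$ of bounded order. Let $\Gamma_\cC$ be generated by the values which $\chi$ takes on plentiful subfamilies of $\cC$. Then for any disjoint $F,F'\in\cC$, any bounded $R$ and any $x\in\Gamma_\cC$, there is a bounded path $FF_1\cdots F_rF'$ with all $F_i\in\cC-R$ and $\sum_i\chi(F_i)=x$.
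\end{lemma}

\subsection{Spacious families}

A \emph{barrier} for a family $\cT$ on a set $U$ is a function $f:U\to[0,1]$ such that, for some constant $\eps>0$, all but $o(n^k)$ frames $F\in\cT$ inside $U$ satisfy $f(F)>kf(U)/|U|+\eps$.

\begin{definition}\label{def:spacious}
Let $V=V(H)\sm R$ with $R$ bounded, let $\cT$ be a family of frames in $V$, and let $\vphi:V\to\ZZ$ be bounded. Then $(\cT,\vphi)$ is \emph{spacious} on $V$ if the following hold.
\begin{enumerate}[label=(S\arabic*)]
\item $\vphi(V)=o(n)$, and $\vphi(F)=0$ for every $F\in\cT$.
\item There are a dense $\cA\subseteq\cT$ and a position $i$ such that for all $F\in\cA$ and $u\in V\sm F$ there are $\Omega(n^s)$ pairs $(S,y)$ with $F[i\to S+u]\in\cT$ and $F[i\to S+y]\in\cT$.
\item For some constant $\xi>0$, there is no barrier for $\cT$ on $V\sm Y$ whenever $|Y|\le\xi n$ and $\vphi(Y)=o(n)$.
\end{enumerate}
\end{definition}

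A partition $\cP$ of $V$ is \emph{suitable} if it has boundedly many parts, each of size $\Omega(n)$, and $\vphi$ is constant on each part. The \emph{index} of $X\subseteq V$ is $\ind(X)=(|X\cap P|)_{P\in\cP}$, and we regard $\vphi$ as a linear form on $\ZZ^\cP$. Let $\Pi$ be the set of vectors which are the index of a dense family of frames of $\cT$, and let $\Lambda(\cP)$ be the group generated by $\Pi$. A cycle \emph{visits} families $\cD_1,\dots,\cD_r$ if it has disjoint subpaths $F_jF_j'$ with $F_j,F_j'\in\cD_j$ for $j\in[r]$.

\begin{lemma}[Absorbing lemma]\label{lem:absorb}
Let $(\cT,\vphi)$ be spacious on $V=V(H)\sm R$. Then there are a suitable partition $\cP$ and boundedly many dense families $\cD_1,\dots,\cD_r\subseteq\cT$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $\Lambda(\cP)$ has finite index in $\{x\in\ZZ^\cP:\vphi(x)=0\}$.
\item If some cycle $C$ on $o(n)$ vertices covers $R$, visits $\cD_1,\dots,\cD_r$ and satisfies $\ind(V\sm C)\in\Lambda(\cP)$, then $H$ has a Hamilton cycle.
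\end{enumerate}
\end{lemma}

\subsection{Extremal families}

Call a non-empty union $\cS$ of components \emph{extremal} if $(\cS,0)$ is not spacious on $V(H)\sm R_1$. Here (S1) is trivial and (S2) follows from $s\ge2$, so it is (S3) that fails.

\begin{lemma}[Structure lemma]\label{lem:structure}
Let $\cS$ be extremal. Then there are a bounded $R\supseteq R_1$, a number $p\in\{2,3\}$, weights $\sigma:V(H)\to\{0,\dots,p-1\}$ and an integer $\theta$ such that the following hold, where $V=V(H)\sm R$ and $\vphi(v)=k\sigma(v)-\theta$.
\begin{enumerate}[label=(\alph*)]
\item We have $\vphi(V)\le o(n)$, and the minimum of $\vphi$ on $\cS-R$ is $0$. Either $\vphi$ vanishes on $\cS-R$, or it is positive on a dense subfamily.
\item For $0<c<p$ the set $\{v\in V:\sigma(v)=c\}$ is a union of two basic sets of $\cS-R$.
\end{enumerate}
Moreover, let $g$ list, in any order, the block weights of a frame $F\in\cS-R$ with $\vphi(F)=0$. Let $\cT(g)$ consist of all frames in $V$ which have block weights $g$ and contain a vertex of weight $p-1$.
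\begin{enumerate}[label=(\alph*),resume]
\item More than $t/2$ entries of $g$ equal $p-1$, and $\cT(g)$ is flexible and linked. In any frame in $V$ with block weights $g$, any block of weight $p-1$ can be replaced in $\Omega(n^s)$ ways to give a member of $\cT(g)$.
\item If $\vphi(V)=o(n)$, then $(\cT(g),\vphi)$ is spacious on $V$, and for each suitable $\cP$ its group $\Lambda(\cP)$ contains $\ind(X)$ whenever $k$ divides $|X|$ and $\vphi(X)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:test}]
We obtain a contradiction by finding a Hamilton cycle in $H$. The first task is to choose a test partition.

There are boundedly many non-empty unions $\cS$ of components. If $\cS$ is not extremal, apply Lemma~\ref{lem:absorb} to $(\cS,0)$. Let $\chi_\cS(v)$ be the image of $\ind(\{v\})$ in the finite group $\ZZ^\cP/\Lambda(\cP)$, with $\chi_\cS=0$ on $R_1$. If $\cS$ is extremal, apply Lemma~\ref{lem:structure} and let $\chi_\cS=\sigma$. Choose a bounded set $R_2$ containing $R_1$ and all the sets $R$ given by Lemma~\ref{lem:structure}. Enlarge it so that, for every $\cS$ and every component $\cC$, each value of $\chi_\cS$ on $\cC-R_2$ is taken on a plentiful subfamily of $\cC$.

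Let $L$ be a constant which is large in terms of $k$, $|R_2|$ and those of the numbers $\vphi(V(H))$, for extremal $\cS$, which are bounded. The \emph{type} of a path with at most $L$ blocks records, for each block in order, its intersection with $R_2$ and its values under all the $\chi_\cS$. It also records the components, if any, of the first and last frames. Form $R_3$ by adding to $R_2$, for each type, every minimal set of at most $sL$ vertices which meets all paths of that type. A family of sets of size at most $a$ has at most $a^b$ minimal transversals of size at most $b$, so $R_3$ is bounded (this device is familiar from kernelisation; see~\cite{Dam}).

\begin{claim}\label{clm:separate}
Suppose that paths $Q_1,\dots,Q_r$ have at most $L$ blocks in total and that no vertex of $R_3$ lies in two of them. Then there are pairwise disjoint paths of the same types.
\end{claim}

Indeed, if $\bigcup_{j\ne i}Q_j$ met every path of the type of $Q_i$, then it would contain a minimal such set, which lies in $R_3$ and meets $Q_i$. So $Q_i$ can be replaced by a path of its type disjoint from the others. Doing this for each $i$ in turn proves the claim.

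Consider the partition generated by the singletons of $R_3$, the lattice classes of every $\cS-R_2$, and the basic sets from Lemma~\ref{lem:structure}(b). Each $u\notin R_2$ lies in some $F\in\cS-R_2$, and $N(F-u)\sm R_2$ is contained in the lattice class of $u$, so each $\cS-R_2$ has at most $2s$ lattice classes. Our partition is therefore a $K$-test partition. Let $W$ be a closed walk showing that it is $K$-good. Then $W$ uses each vertex of $R_3$ exactly once, and every bounded stretch of $W$ is a path.

Cut $W$ into consecutive frames and one further piece with between $1$ and $t$ blocks. Mark this piece and all frames meeting $R_2$. The maximal runs of pieces which are marked or next to a marked piece are the \emph{segments}. They have at most $3t(|R_2|+1)$ blocks in total. A \emph{gap} runs from the last frame of one segment to the first frame of the next, inclusive. Each gap avoids $R_2$, so its edges are frames of one component. Let $\cS$ be the union of the components of the gaps.

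\begin{claim}\label{clm:core}
Let $\chi=\chi_\cS$ if $\cS$ is not extremal, and otherwise let $\chi$ be $\vphi$ modulo a positive constant~$d$. Given boundedly many dense subfamilies of $\cS$, there is a bounded cycle $C$ which covers $R_2$ and visits these families, such that $\chi(V(H)\sm C)=0$ and $k$ divides $|V(H)\sm C|$.
\end{claim}

To prove this, let $\Gamma'$ be generated by the values of $\chi$ on $\cS-R_2$. By the choice of $R_2$, it is the sum of the groups $\Gamma_\cC$ over the components $\cC$ of the gaps. Since $W$ has the correct number of vertices in each lattice class, $\chi(V(H))-\chi(W)\in\Gamma'$. Deleting the frames outside the segments changes $\chi(W)$ by an element of $\Gamma'$. Now make the segments disjoint using Claim~\ref{clm:separate}. Each given family has a dense part in the component of some gap. Choose a path of two frames from this part, disjoint from everything so far, and assign it to that gap. Finally, join the segments and these paths into a cycle using Lemma~\ref{lem:connect}. We can prescribe any element of $\Gamma'$ as the total value of $\chi$ on the added frames, and the claim follows.

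\medskip\noindent\textbf{Case A: $\cS$ is not extremal.} Apply Claim~\ref{clm:core} to the families $\cD_j$ given by Lemma~\ref{lem:absorb}. That lemma then yields a Hamilton cycle.

\medskip
Now suppose that $\cS$ is extremal. By the choice of the partition,
\begin{equation}\label{eq:excess}
t\,\vphi(V(H))=t\,\vphi(W)=\sum_{e\text{ an edge of }W}\vphi(e).
\end{equation}
All but boundedly many edges of $W$ lie in gaps, where $\vphi(e)\ge0$. So $\vphi(V(H))\ge-O(1)$, and hence $\vphi(V(H))=o(n)$ by Lemma~\ref{lem:structure}(a).

\medskip\noindent\textbf{Case B: $\vphi(V(H))$ is unbounded.} By~\eqref{eq:excess} and Lemma~\ref{lem:structure}(a), some dense subfamily of $\cS-R_2$ has a constant value $\vphi=d>0$. Let $\cD_+$ be a hub of this subfamily. Let $g$ list in order the block weights of a frame of $\cS-R$ with $\vphi=0$. Then $\cT(g)\subseteq\cS$ by Lemma~\ref{lem:structure}(c). Apply Lemma~\ref{lem:absorb} to $(\cT(g),\vphi)$, and apply Claim~\ref{clm:core} to the resulting families together with $\cD_+$. The cycle $C$ obtained has $\vphi(V(H)\sm C)=md$ for an unbounded integer $m=o(n)$. By Proposition~\ref{prop:hub} there is a path of $m-6$ frames of $\cD_+$ avoiding $C$. Insert it, with two connections, where $C$ visits $\cD_+$. This adds $m$ frames with $\vphi=d$, so now $\vphi(V(H)\sm C)=0$. Lemmas~\ref{lem:structure}(d) and~\ref{lem:absorb} give a Hamilton cycle.

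\medskip\noindent\textbf{Case C: $\vphi(V(H))$ is bounded.} By~\eqref{eq:excess}, all but boundedly many edges of $W$ lie in gaps and have $\vphi=0$. Along a maximal run of such edges the block weights have period $t$. By Lemma~\ref{lem:structure}(c), some two cyclically consecutive entries of the period equal $p-1$. So in each run with at least $7t$ blocks we can choose two frames, at a distance divisible by $t$, whose first and last blocks have weight $p-1$. We choose one near each end, separated from that end by between $t$ and $2t$ blocks, and delete everything between them. Each deleted stretch has $\vphi=0$ and order divisible by $k$. What remains is a collection of paths covering $R_2$, with at most $L$ blocks in total. Make them disjoint by Claim~\ref{clm:separate}.

The two frames bordering a deleted stretch have the same block weights $g$. By Lemma~\ref{lem:structure}(c) we can extend each of the two paths by a frame of $\cT(g)$, and then join these frames within $\cT(g)$ by Lemma~\ref{lem:connect}. For one of the stretches we also apply Lemma~\ref{lem:absorb} to $(\cT(g),\vphi)$, and pass through two consecutive frames of each resulting family on the way. The cycle $C$ so formed has $\vphi(V(H)\sm C)=0$, and $k$ divides $|V(H)\sm C|$. Again Lemmas~\ref{lem:structure}(d) and~\ref{lem:absorb} give a Hamilton cycle.
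\end{proof}

\section{Hamilton $\ell$-cycles: connecting and absorbing}\label{sec:nonext}

\subsection{Proof of the connecting lemma (Lemma~\ref{lem:connect})}

A path must renew its blocks in cyclic order, whereas adjacent frames may differ in any position. To pass between these notions, we show that a block can be exchanged for a `copy' of itself at no cost in~$\Gamma$.

Call $\chi(X)$ the \emph{label} of $X$, and read positions modulo $t$. A \emph{route} from $(F,i)$ to $(F',i')$ is a bounded path whose blocks are given the positions $i,i+1,\dots,i'-1$ in turn, so that any $t$ consecutive blocks form a frame of $\cC$, the first $t$ form $F$ and the last $t$ form $F'$. Its label is that of its vertices outside $F$, so labels add when routes are concatenated.

For $J\subseteq[t]$, a \emph{$J$-system} consists of unboundedly many tuples of blocks indexed by $J$ (if $J\ne\emptyset$) and, for each $i\notin J$, unboundedly many blocks for position $i$. We require that all these blocks are disjoint, that all blocks for position $i$ have the same label $\chi_i$, and that each choice of one tuple and one block for each $i\notin J$ gives a frame of $\cC$. A \emph{subsystem} is obtained by passing to unbounded subcollections. A system is \emph{traversable} if for any two disjoint frames $F,F'$ of it, any $i$ and any constant $d\ge t$, there is a route from $(F,i)$ to $(F',i+d)$ with label $\chi_i+\dots+\chi_{i+d-1}$, whose vertices outside $F\cup F'$ avoid any given bounded set.

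\begin{claim}\label{clm:traverse}
Every $J$-system has a traversable subsystem.
\end{claim}

\begin{proof}
We use induction on $|J|$. If $J=\emptyset$, simply append $d$ blocks of the system, the last $t$ being those of $F'$.

Otherwise let $i\in J$. By flexibility, for each frame of the system an $\Omega(1)$ proportion of all blocks can replace its $i$th block. Counting boxes, we find a subsystem and unboundedly many further disjoint blocks $B$ of equal label, such that $F[i\to B]\in\cC$ for all these $B$ and all frames $F$ of the subsystem. The frames $F[i\to B]$ form a $(J\sm\{i\})$-system. By induction, and passing to subsystems of both, we may assume that it is traversable.

Let $F,F'$ be disjoint frames of the $J$-system and take two of the new blocks $B,B'$. Starting from $(F,i)$, append $B$. Next follow a route from $(F[i\to B],i+1)$ to $(F'[i\to B'],i)$ with $d=2t|\Gamma|-1$, and then append the $i$th block of $F'$. This is a route from $(F,i)$ to $(F',i+1)$ with label $2|\Gamma|\chi(F[i\to B])+\chi_i=\chi_i$, and its other vertices can avoid any bounded set. Call it a \emph{jump}. By treating each $i\in J$ in turn, we obtain a subsystem which has jumps at all positions of~$J$.

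Now run through the positions $i,\dots,i+d-1$ required for traversability. At a position in $J$ jump to an unused frame, and at any other position append an unused block. The last jump goes to a frame which agrees with $F'$ except in the positions still to come, and at those positions we append the blocks of $F'$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:connect}]
Enlarge $R$ so that it contains $F\cup F'$ and every label occurring on $\cC-R$ occurs on a plentiful family. Let $R'\supseteq R$ be bounded. In $\cC-R'$ each frame has $\Omega(n^k)$ frames within distance $t$, so this connected graph has diameter bounded independently of $R'$. Hence there is a sequence $G_0,\dots,G_m$ in $\cC-R'$, with $m$ bounded independently of $R'$, which has the following properties. Both $FG_0$ and $G_mF'$ are paths, every label occurring on $\cC-R$ is some $\chi(G_j)$, and $G_{j+1}$ arises from $G_j$ by replacing the block in some position $i_j$. By inserting extra steps we may assume that each new block is disjoint from the one it replaces.

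So there are unboundedly many pairwise disjoint such sequences. We may assume that they share $m$, the positions $i_j$ and the labels of all blocks. By Claim~\ref{clm:traverse} we may also assume that, for each $j$, their $j$th frames form a traversable $[t]$-system.

Begin with $FG_0$ for one sequence. Take a route in the zeroth system to $(G_0,i_0)$ for an unused sequence, and append the block which turns this $G_0$ into $G_1$. Take a route in the next system to $(G_1,i_1)$ for another unused sequence, and so on. Finish at some $(G_m,1)$ and append $F'$. This gives a path of the required form, whose interior has label in $\Gamma_\cC$. Increasing $d$ by $t$ for the route in the $j$th system adds $\chi(G_j)$ to this label, so every element of $\Gamma_\cC$ is attained.
\end{proof}

\subsection{Proof of the absorbing lemma (Lemma~\ref{lem:absorb})}

We build a cycle with some vacant places, and fill these at the end by Hall's theorem.

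\medskip\noindent\emph{Step 1: sockets.} Take $\cA$ and $i$ from (S2), and let $\cD_*$ be a hub of $\cA$. A \emph{socket} is a sequence $F_1F^-F_2$ of disjoint sets, where $F_1,F_2\in\cD_*$ and $F^-$ is a $t$-tuple of blocks with one vertex missing in position $i$. A vertex \emph{fits} the socket if inserting it gives a path whose middle frame is in $\cT$. By (S1), all vertices fitting a given socket have the same value of $\vphi$.

Fix $u\in V$. The tuples $(B_1,\dots,B_t,S,y)$ such that $F=(B_1,\dots,B_t)\in\cD_*$ and $(S,y)$ is as in (S2) have density $\Omega(1)$. A box with three choices for each $B_j$ and one choice of $S$ and $y$, all disjoint, gives a socket which both $u$ and $y$ fit. So there is a constant $c>0$ such that every $u\in V$ fits at least $cn^{3k-1}$ sockets, each of which is fitted by at least $cn$ vertices.

Let $\beta>0$ be small compared with $c$, $\xi$ and the density of connections in $\cD_*$. Choose $\lfloor\beta n\rfloor$ random sockets from those fitted by at least $cn$ vertices, and discard the intersecting ones, of which we expect $O(\beta^2n/c)$. By the Chernoff and Markov inequalities, we obtain a set $\Sigma$ of at most $\beta n$ disjoint sockets such that every vertex of $V$ fits at least $c\beta n/2$ of them.

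\medskip\noindent\emph{Step 2: the partition.} Apply the regularity lemma, with parameter $\eps_1\ll\beta$, to the bipartite graph of fitting pairs between $\Sigma$ and the vertices of $V$ outside these sockets. Almost every cluster of sockets forms a regular pair of density at least $c/4$ with at least a $c/8$ proportion of the clusters of vertices. As $\beta\ll c$, we can greedily choose distinct partners for these clusters. After removing atypical elements, we have disjoint $2\eps_1$-regular pairs $(\Sigma_j,U_j)$ with $|\Sigma_j|=|U_j|=n'=\Omega(n)$ and minimum degree at least $cn'/5$, covering all but $c\beta n/4$ sockets.

Every vertex of $V$ fits at least $cn'/5$ sockets in some $\Sigma_j$. Assign it to such a $j$, with $U_j$ assigned to $j$, and let $P_j$ be the set of vertices assigned to $j$. This defines a suitable partition $\cP$, with the following property.
\begin{itemize}
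\item[$(*)$] Delete at most $\eps_1n'$ elements from each of $\Sigma_j$ and $U_j$, and then add vertices of $P_j$ to $U_j$ so that the two sides have equal size. The resulting pair has a perfect matching.
\end{itemize}
Indeed, the new pair has minimum degree at least $cn'/10$, and any two sets of at least this size on opposite sides span an edge, so Hall's condition holds.

To prove (i), let $z$ be the limit of $\ind(V\sm Y)/n$ for some $Y$ as in (S3). If $z$ were outside the cone generated by $\Pi$, then Farkas' lemma would give a linear form which is non-negative on $\Pi$ and negative at $z$. Only $o(n^k)$ frames of $\cT$ have index outside $\Pi$, so after an affine rescaling this form would be a barrier on $V\sm Y$. Thus $z$ lies in the cone. The possible vectors $z$ include a non-empty open subset of the real kernel of $\vphi$, so $\Pi$ spans this kernel. This proves (i); let $N$ be the index.

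\medskip\noindent\emph{Step 3: the hubs.} For each $\pi\in\Pi$ let $\cD_\pi$ be a hub of the frames of $\cT$ with index $\pi$. Choose $\alpha$ small compared with all constants so far, and then $\eps\ll\alpha$. There is a constant $\eta>0$ such that
\begin{itemize}
\item[$(**)$] if $|Y|\le\xi n$, $|\vphi(Y)|\le\eta n$ and $f:V\sm Y\to[0,1]$ has mean $\bar f$, then at least $\eta n^k$ frames $F\in\cT-Y$ have $f(F)\le k\bar f+\eps$.
\end{itemize}
Otherwise there would be a counterexample with $\eta=o(1)$, contradicting (S3). By repeated use of Proposition~\ref{prop:hub}, cover all but $\eta n^k/2$ frames of $\cT$ by boundedly many hubs, each a hub of the frames of $\cT$ with some index in $\Pi$. These \emph{covering hubs}, together with $\cD_*$ and the $\cD_\pi$, are the families $\cD_1,\dots,\cD_r$.

\medskip\noindent\emph{Step 4: extending the cycle.} Let $C$ be as in (ii). Paths whose end frames lie in one of our hubs can be \emph{threaded} into $C$: we use connections to insert them one after another at the place where $C$ visits that hub. We only use connections whose three new frames have index in $\Pi$, which excludes $o(n^{3k})$ choices each time.

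First choose a reservoir $Y_0\subseteq V\sm C$ by including each vertex with probability $\eps$. By Azuma's inequality we may assume that $|Y_0|\le2\eps n$, that $\vphi(Y_0)=o(n)$, and that any two disjoint frames of a covering hub have $\Omega(n^{3k})$ connections through $Y_0$.

A \emph{$\pi$-unit} is a path $F_1FF_2$ of frames of $\cD_\pi$ such that $F_1F_2$ is also a path. There are $\Omega(n^{3k})$ of them, by counting boxes. Put $a=\lfloor\alpha n\rfloor$. For each $\pi\in\Pi$ greedily choose $2a$ disjoint $\pi$-units and thread them into $C$, avoiding $Y_0$ throughout.

Remove from each $\Sigma_j$ and $U_j$ the $O(\alpha n)$ elements meeting $Y_0$ or the current cycle. Let $d=a\sum_{\pi\in\Pi}\pi$. By removing $O(\alpha n)$ further elements, arrange that $|\Sigma_j|-|U_j|=d_j$, and that the number of sockets of each index in each $\Sigma_j$ is divisible by $N$. Put $U=\bigcup_jU_j$. Thread all sockets of $\bigcup_j\Sigma_j$ into the cycle, avoiding $U\cup Y_0$; this is possible by the choice of $\beta$.

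Let $Y$ consist of $U$, $Y_0$ and the vertices of $V$ used so far. Then $|Y|\le\xi n$. The sockets and $U$ together contribute $-\vphi(d)=0$ to $\vphi(Y)$, so $\vphi(Y)=o(n)$. Apply the weak regularity lemma to the $k$-graph on $V\sm Y$ formed by the frames of the covering hubs. Form the reduced $k$-graph from the regular $k$-sets of clusters whose density exceeds a small constant. We choose the parameters much smaller than $\eps$ and $\eta$, so that fewer than $\eta n^k$ frames of $\cT-Y$ fail to lie across an edge of the reduced $k$-graph.

The reduced $k$-graph has a fractional matching covering at least a $1-2\eps$ proportion of the clusters. Otherwise, duality gives a fractional cover with values in $[0,1]$ and mean less than $(1-2\eps)/k$. Viewed as a function on vertices, zero outside the clusters, this contradicts $(**)$.

Scale the fractional matching by $1-\eps$. For each of its edges, repeatedly use Proposition~\ref{prop:hub} to remove a path of $\Omega(n)$ frames which lie across that edge and belong to one covering hub. Stop, truncating the last path, when the edge has used its share of its clusters. This is possible by regularity, as an $\eps$ proportion of each cluster always remains unused. We obtain boundedly many paths covering all but $4\eps n$ vertices of $V\sm Y$. Thread them into the cycle through $Y_0$.

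\medskip\noindent\emph{Step 5: filling the sockets.} Let $Y'$ be the set of unused vertices outside $U$, so $|Y'|\le6\eps n$. The index of a socket of $\Sigma_j$ plus the $j$th unit vector lies in the kernel of $\vphi$. By our divisibility condition, the sum of these vectors over all threaded sockets lies in $\Lambda(\cP)$. All other vertices added to $C$ came in frames with index in $\Pi$, and $d\in\Lambda(\cP)$. Hence $\ind(Y')\in\Lambda(\cP)$. Since $\eps\ll\alpha$, we can write $\ind(Y')=\sum_\pi b_\pi\pi$ with integers $|b_\pi|\le a$.

Delete the middle frame from $a-b_\pi$ of the $\pi$-units, for each $\pi$. The unused vertices outside $U$ now have index $d$, so $P_j$ contains exactly $|\Sigma_j|$ unused vertices. By $(*)$ these can be placed in the sockets, giving a Hamilton cycle. \qed

\section{Hamilton $\ell$-cycles: the extremal case}\label{sec:ext}

In this section we prove Lemma~\ref{lem:structure}. Fix a non-empty union $\cS$ of components, and work inside $V=V(H)\sm R_1$. We ignore the order of blocks, counting a frame as a member of $\cS$ if some reordering of it is. It remains true that every frame containing a window of $\cS$ belongs to $\cS$. Deleting a bounded set from $V$ does not change which collections of the remaining blocks are windows, so all our lemmas still apply after such a deletion.

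A \emph{context} is a set $T$ of $t-2$ disjoint blocks. Let $X_T$ be the set of blocks $B$ such that $T\cup\{B\}$ is a window. Blocks $B,B'$ are \emph{$T$-partners} if $T\cup B\cup B'$ is an edge. We constantly use two immediate facts.
\begin{itemize}
\item If $B,B'$ are $T$-partners, then $B\in X_T$ if and only if $B'\in X_T$.
\item If they are also $T'$-partners, where $T'$ differs from $T$ in one block, then $B\in X_T$ if and only if $B\in X_{T'}$.
\end{itemize}

A set is \emph{small} if it has at most $(2\lambda-\Omega(1))n$ vertices. Two neighbourhoods inside one small set share $\Omega(n)$ vertices. A \emph{labelling} is a map $\sigma:V\to\{0,\dots,p-1\}$, with $p\in\{2,3\}$, such that each \emph{class} $\sigma^{-1}(c)$ has at least $\lambda n$ vertices and is small if $c\ne0$. We write $Z=\sigma^{-1}(0)$, $A=\sigma^{-1}(p-1)$ and $M=V\sm(Z\cup A)$. If $s=2$ and $p=3$, then $Z$ is small as well. Congruences are modulo $p$, and $\sigma(X)$ is the \emph{weight} of $X$. A set is \emph{mixed} if it meets at least two classes. The \emph{pattern} of a collection of blocks records how many vertices each block has in each class. Finally, a context $T$ \emph{obeys} $\sigma$ if
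\[ X_T=\{B\subseteq V\sm T: |B|=s,\ \sigma(B)\equiv-1\}. \]

\subsection{Two blocks}

We first show that an approximate inequality on $X_T$ determines it exactly. This is where the constant $1/2s$ comes from.

\begin{lemma}\label{lem:base}
Let $h:V\to[0,1]$ have $\Omega(n)$ zeros and satisfy $h(V)\le(\frac1s+\frac\gamma2)n$. Suppose that $X_T\ne\emptyset$ and that all but $o(n^s)$ blocks $B\in X_T$ have $h(B)\ge1$. Then $T$ obeys a labelling $\sigma$ such that $h\ge\sigma/(p-1)$ on all but $o(n)$ vertices.
\end{lemma}

\begin{proof}
We work in $V\sm T$. Write $X=X_T$, and $X(S)=\{v:S+v\in X\}$ for an $(s-1)$-set $S$. Some $B\in X$ is disjoint from $S$, as we may pass to a partner. Then $N(T\cup B\cup S)\subseteq X(S)$, so $|X(S)|\ge(\lambda+\gamma/3)n$.

Let $S,S'$ be disjoint, let $u\notin S\cup S'$ and let $v\in N(T\cup S\cup S'+u)$. Then $u\in X(S)$ if and only if $v\in X(S')$, and $u\in X(S')$ if and only if $v\in X(S)$. It follows that $X(S)\cap X(S')$ is empty or has at least $\lambda n$ vertices. It also follows that the sets
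\[ X(S)\sm(X(S')\cup S')\qquad\text{and}\qquad X(S')\sm(X(S)\cup S) \]
are both empty, in which case we say that $S$ and $S'$ \emph{agree}, or both have at least $\lambda n$ vertices. Call $S$ \emph{rigid} if it agrees with every disjoint $S'$ for which $X(S)\cap X(S')\ne\emptyset$. Without using $h$, we have shown that
\begin{equation}\label{eq:rigid}
\text{if $X(S)$ is small, then $S$ is rigid.}
\end{equation}

Two vertices are \emph{twins} if transposing them preserves $X$; this is an equivalence relation. Call $y$ \emph{sharp} if every set $X(S)$ containing $y$ consists of twins of $y$. Twins of sharp vertices are sharp. We claim that every vertex is sharp.

First, $y$ is sharp if $y\in X(S)$ for unboundedly many disjoint rigid sets $S$. Indeed, let $y,y'\in X(S_1)$, let $S_2$ avoid $y$ and $y'$, and choose such an $S$ disjoint from $S_1\cup S_2+y'$. Then $S$ agrees with $S_1$, so $y'\in X(S)$. If $X(S_2)$ contains one of $y,y'$, then $S$ agrees with $S_2$, and so $X(S_2)$ contains both.

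For almost all $(s-1)$-sets $S$ of zeros of $h$, we have $h=1$ on all but $o(n)$ vertices of $X(S)$. Since $h(V)\le(2\lambda-\gamma/2)n$, these sets $X(S)$ are small. By averaging, some vertex lies in $\Omega(n^{s-1})$ of them, and so is sharp. Its twin class shows that the sum of $h$ over the sharp vertices is at least $\lambda n$.

Next, any $S$ containing a sharp vertex $u$ is rigid. Let $S'$ be disjoint from $S$, let $y_1\in X(S)\cap X(S')$, and let $y\in X(S)\sm(S'+y_1)$. Choose $v\ne u$ so that $S-u+y+v$ is a $T$-partner of $S'+y_1$. Then $u,v\in X(S-u+y)$, so $v$ is a twin of $u$, and therefore $S-u+v+y_1\in X$. Its partner $S'+y$ is then in $X$, as required.

If $s\ge3$, then every vertex $y$ lies in a block of $X$ which contains another sharp vertex and otherwise avoids any given bounded set. So $y$ is sharp.

If $s=2$, then $X$ is a graph, and the same argument shows that neighbours of sharp vertices are sharp. Suppose that the set $M_0$ of other vertices is non-empty. It is a union of components of $X$, and $h(M_0)\le(\lambda-\gamma/2)n$. All but $o(n)$ vertices $v\in M_0$ satisfy $h(v)+h(w)\ge1$ for all but $o(n)$ neighbours $w$. If $m$ is the least value of $h$ on these vertices, then
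\[ h(M_0)\ge\lambda n(1-m)+(|M_0|-\lambda n)m-o(n). \]
So $M_0$ is small. By~\eqref{eq:rigid} its singletons are rigid, so its vertices are sharp, a contradiction. This proves the claim.

Thus $X$ corresponds to a symmetric set of $s$-tuples of twin classes, in which every $(s-1)$-tuple has exactly one extension. Each class has at least $(\lambda+\gamma/3)n$ vertices. Let $Z$ be a class containing $\Omega(n)$ zeros of $h$. Pair two classes $P,P'$, possibly equal, if $(Z,\dots,Z,P,P')$ is one of the tuples. This pairing is an involution which does not fix $Z$, and the means of $h$ on paired classes sum to at least $1-o(1)$. If there are $p$ classes, then $h(V)\ge p\lambda n/2-o(n)$, so $p\in\{2,3\}$. Give $Z$ the value $0$, the class paired with it the value $p-1$, and the third class, if any, the value $1$. Extend $\sigma$ to $T$ arbitrarily.

If $p=2$, then changing the class of one vertex changes membership of $X$, so $T$ obeys $\sigma$. If $p=3$ and $s=2$, then the involution describes $X$ completely. Suppose that $p=3$ and $s\ge3$. Fixing $s-3$ entries leaves a Latin square of order three which is symmetric in all three coordinates. Every Latin square of order three has the form $z\equiv\pm x\pm y+c$, so this one is $x+y+z\equiv c$. Hence membership is preserved when one entry increases by $1$ and another decreases by $1$. It therefore depends only on the sum, and again $T$ obeys $\sigma$.

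Finally, by adding zeros of $h$ from $Z$ to one vertex of $A$ or two vertices of $M$, we see that $h\ge\sigma/(p-1)$ on all but $o(n)$ vertices. So $|A|+|M|/2\le h(V)+o(n)$. As $|A|\ge\lambda n$, both $A$ and $M$ are small.
\end{proof}

\subsection{Changing the context}

\begin{prop}\label{prop:sum}
Suppose that $T$ obeys $\sigma$.
\begin{enumerate}[label=(\roman*)]
\item If $U$ is a $2s$-set such that $T\cup U$ is an edge, and $U$ is mixed or $p=2$, then $\sigma(U)\equiv-2$.
\item Any two blocks $B,B'$ outside $T$ with $\sigma(B)\equiv\sigma(B')$ have a common $T$-partner.
\end{enumerate}
\end{prop}

\begin{proof}
For (i), we are done if some block in $U$ has weight $\equiv-1$. If $U$ is mixed, then its blocks take at least two residues. So the only other mixed case is that $p=3$ and these residues are $0$ and $1$. They are permuted by $x\mapsto\sigma(U)-x$, whence $\sigma(U)\equiv1\equiv-2$. If $p=2$ and $U$ is not mixed, then $\sigma(U)$ is even.

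For (ii), choose an $(s-1)$-set $S$ avoiding $T\cup B\cup B'$ with $\sigma(B)+\sigma(S)\not\equiv-2$. If $p=3$, we can ensure that $B\cup S$ and $B'\cup S$ are mixed. For $s\ge3$ we take $S$ mixed, and for $s=2$ at most one of the two available classes is unsuitable. By (i), the sets $N(T\cup B\cup S)$ and $N(T\cup B'\cup S)$ lie in the same small class, so they intersect.
\end{proof}

\begin{lemma}\label{lem:spread}
If $T$ obeys $\sigma$, then $\sigma$ can be altered on $T$ so that every context with the same pattern as $T$ obeys it.
\end{lemma}

\begin{proof}
Fix a vertex $a$ of $T$. For $y\notin T$ with $\sigma(y)=\sigma(a)$, let $T_y$ be obtained by replacing $a$ with $y$. If $a\in B$, then $B,B'$ are $T_y$-partners exactly when $B-a+y,B'$ are $T$-partners.

Apply Proposition~\ref{prop:sum}(ii) first to blocks $B_1-a+y$ and $B_2-a+y$, and then to blocks $B-a+y$ and $B-a+y'$. It shows that there is a set $E$ of residues, independent of $y$, such that a block $B\ni a$ avoiding $T_y$ lies in $X_{T_y}$ if and only if $\sigma(B)\in E$. Every other block avoiding $T_y$ has a $T_y$-partner containing $a$, and one of the two has weight $\equiv-1$ if and only if the other does. So $T_y$ obeys $\sigma$ if and only if $E=\{-1\}$. In particular,
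\begin{equation}\label{eq:line}
\text{if $T$ and one context $T_y$ obey $\sigma$, then every $T_y$ does.}
\end{equation}

We next show that $E=\{-1\}$ for some choice of $\sigma(a)$. By Proposition~\ref{prop:sum}(i) there is an edge $T\cup U$ such that the vertices of $U\sm Z$ have weights $1,1$ if $p=2$, and $2,1,1$ if $p=3$. The blocks in $U$ take every residue, and if $p=3$ then so do the mixed ones. Choose $y\ne a$ in $N((T\cup U)-a)$, and set $\sigma(a)=\sigma(y)$. Then $X_T$ and $X_{T_y}$ contain the same blocks $B\subseteq U$. Such a block, taken mixed if $p=3$, has a $T_y$-partner containing $a$, of weight $\equiv-2-\sigma(B)$. Hence $E=\{-1\}$.

List the vertices of $T$ as $a_1,a_2,\dots$. We show by induction on $j$ that $\sigma$ can be altered on $a_1,\dots,a_j$ so that it is obeyed by every context obtained by replacing these with vertices $y_1,\dots,y_j$ of the same classes. For each choice of $y_1,\dots,y_{j-1}$, the argument above gives a value of $\sigma(a_j)$ for which every new vertex $y_j$ of that class works. Use the most popular value, so that $\Omega(n^j)$ tuples work. Given any target $(y_1,\dots,y_j)$, choose a box $W_1\times\dots\times W_j$ of working tuples, where the $W_i$ are disjoint pairs avoiding the target. By~\eqref{eq:line} and induction on $i$, all tuples in $\{y_1\}\times\dots\times\{y_i\}\times W_{i+1}\times\dots\times W_j$ work. So the target works.
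\end{proof}

Call a labelling \emph{settled} if it is obeyed by all contexts of some pattern. There are only boundedly many settled labellings. Indeed, each is obeyed by at least $cn^{k-2s}$ contexts, where $c>0$ depends only on $k$. So among sufficiently many of them, two are obeyed by $\Omega(n^{k-2s})$ common contexts. Since $X_T$ determines the partition of $V\sm T$ into classes, these two have the same classes.

\begin{lemma}\label{lem:side}
Let $p=3$, and suppose that all contexts of some pattern obey $\sigma$. Then the same holds for any pattern obtained by replacing a vertex of $A$ and a vertex of $Z$ in one block by two vertices of $M$.
\end{lemma}

\begin{proof}
Let $T'$ have the new pattern, with $m,m'$ the two vertices in question. Suppose that $T'\cup U$ is an edge and that $U$ contains $a\in A$ and $z\in Z$. Exchanging $a,z$ with $m,m'$ expresses this edge in terms of a context of the old pattern. So $\sigma(U)\equiv-2$ if $U-a-z+m+m'$ is mixed. If $s=2$ this proviso is unnecessary, since four vertices of $M$ also have weight $\equiv-2$.

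Let $B$ be a block outside $T'$ which meets both $A$ and $Z$ if $s\ge3$, and at least one of them if $s=2$. Choose an $(s-1)$-set $S$ as follows. If $s\ge3$, take $S$ mixed with $\sigma(B\cup S)\not\equiv-2$. If $s=2$, ensure that $B\cup S$ meets both $A$ and $Z$. Form a context $T$ of the old pattern by replacing $m,m'$ with new vertices. Then $N(T\cup B\cup S)$ and $N(T'\cup B\cup S)$ lie in the same small class, so they intersect. Hence $B\in X_{T'}$ if and only if $\sigma(B)\equiv-1$.

If $s\ge3$, then every block has a $T'$-partner meeting both $A$ and $Z$. By the exchange above, one of the two has weight $\equiv-1$ if and only if the other does, so $T'$ obeys $\sigma$. If $s=2$, only pairs inside $M$ remain. In the graph $X=X_{T'}$ we have $X(v)\subseteq M$ for all $v\in M\sm T'$. These sets are small and pairwise intersecting, so any two such vertices agree by~\eqref{eq:rigid}. Given distinct $u,v\in M\sm T'$, take $w\in X(u)-v$. Then $u\in X(w)$, and so $u\in X(v)$.
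\end{proof}

\subsection{From approximate barriers to exact ones}

A \emph{state} of $\sigma$ is a list $g$ of $t$ numbers from $\{0,\dots,p-1\}$, at least two of them equal to $p-1$, such that $\sigma$ is obeyed by every context whose block weights are $g$ with two entries $p-1$ deleted. Let $\theta$ be the total of $g$, let $\nu_A$ count the entries equal to $p-1$, and let $\nu_M$ count the other non-zero entries. A set is \emph{rich} if it has at least $\nu_M$ vertices in $M$; for $p=2$ every set is rich. A \emph{$g$-window} is a set of $t-1$ disjoint blocks whose weights are $g$ with one entry $p-1$ deleted. By the definition of a state,
\begin{equation}\label{eq:window}
\text{each $g$-window is a window, and any block completing it has weight $\equiv-1$.}
\end{equation}

The next lemma shows that one light rich frame forces very many light windows.

\begin{lemma}\label{lem:wall}
Let $g$ be a state with total $\theta$, and suppose that $\cS$ contains a rich frame of weight less than $\theta$. Then there is a pattern of $t-1$ blocks, of total weight at most $\theta-p$, such that any disjoint blocks with this pattern form a window.
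\end{lemma}

\begin{proof}
Let $D$ be a rich $(k-1)$-set with $\theta-p<\sigma(D)<\theta$. Set aside $\nu_M$ vertices of $D\cap M$. From the rest we can choose $\nu_A-1$ disjoint groups, each consisting of one vertex of $A$ or two of $M$. The weight remaining is at most $p-2$. Padding with vertices of $Z$, we split $D$ into a $g$-window and an $(s-1)$-set of weight at most $p-2$. By~\eqref{eq:window},
\begin{equation}\label{eq:gap}
\text{every edge containing such a set $D$ has weight exactly $\theta$.}
\end{equation}

Let $F\in\cS$ be a heaviest rich frame of weight less than $\theta$. As $\theta\le2t\le k$, it has a vertex in $Z$, so~\eqref{eq:gap} gives $\sigma(F)\le\theta-p$. Let $B$ be a lightest block of $F$. If $\sigma(B)>0$, then $p=3$ and $F$ has at least $2t-\sigma(F)>2t-\theta\ge\nu_M$ blocks of weight $1$. So in all cases $\sigma(B)\le p-2$ and $F\sm B$ is rich.

Replace $B$ by a vertex $u\in A$ and $s-2$ vertices of $Z$, giving a rich $(k-1)$-set $D$ with $\sigma(F)<\sigma(D)<\theta$. Complete it to a frame $F'\in\cS$. By the choice of $F$ we have $\sigma(F')\ge\theta$. So $\sigma(D)>\theta-p$, and $\sigma(F')=\theta$ by~\eqref{eq:gap}.

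By~\eqref{eq:gap} again, every set with the pattern of $F'-u$ has its neighbourhood in the small set $A$. So two such sets differing in one vertex have a common neighbour, and if one extends to frames of $\cS$ then so does the other. Changing one vertex at a time, we see that all of them extend to frames of $\cS$. The pattern of $F\sm B$ is therefore as required.
\end{proof}

\begin{lemma}\label{lem:optimal}
Suppose that $|Y|\le\gamma n/10$ and that $\cS$ has a barrier on $V\sm Y$. Then some labelling $\sigma$ has a state, with total $\theta$, such that the mean of $\sigma$ on $V\sm Y$ is at most $\theta/k$ and every rich frame of $\cS$ has weight at least $\theta$.
\end{lemma}

\begin{proof}
For bounded $f:V\to[0,\infty)$, let $\mu(f)$ be the limit of its mean on $V\sm Y$. Let $\tau(f)$ be the infimum of the constants $c$ for which $\{F\in\cS:f(F)\le c\}$ is dense. Let $\rho$ be the supremum of the \emph{ratio} $\tau(f)/(k\mu(f))$ over all $f$ with $\mu(f)>0$. Adding $1$ to the barrier and extending it by a large constant on $Y$ shows that $\rho>1$. We shall study an almost optimal $f$.

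Call $f$ \emph{normal} if it takes values in $[0,1]$, has $\Omega(n)$ zeros, and equals $1$ on at least $\lambda n$ vertices. A block is \emph{standard} if it contains at least $s-1$ zeros of $f$. We first show that normal functions suffice in the supremum. Let $f$ have ratio $\rho'>1$, fix $0<\zeta<1-1/\rho'$, and let $c$ be the $\zeta$-quantile of $f$ on $V\sm Y$. Then $f_1=\max(f-c,0)$ has $\Omega(n)$ zeros, and
\[ \mu(f_1)\le\mu(f)-(1-\zeta)c,\qquad \tau(f_1)\ge k(\rho'\mu(f)-c)>0. \]
So $\tau(f_1)\ge k\rho'\mu(f_1)$. Let $q$ be the $\lceil\lambda n\rceil$th largest value of $f_1$. Any block of a frame can be replaced by $\Omega(n^s)$ blocks $B$ with $f_1(B)\le q$. Hence $q>0$, and $\tau(\min(f_1,q))=\tau(f_1)$. So $\min(f_1,q)/q$ is normal, with ratio at least $\rho'$.

A normal function has $\tau(f)\le t$ and $\mu(f)\ge1/2s$, so $\rho$ is finite. Choose $\eta\ll\rho-1,\gamma,1/k$ and a normal $f$ with $\tau:=\tau(f)\ge\rho k\mu(f)-\eta^2$. Then $\mu(f)\le1/s$, so $f(V)\le(\frac1s+\frac\gamma9)n$. Near-optimality has the following consequence.
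\begin{itemize}
\item[$(\dagger)$] Let $j\in\{1,2\}$, and let $P\subseteq V\sm Y$ satisfy $|P|\ge(\frac j{2s}+\frac\gamma5)n$ and $f\ge\eta$ on $P$. Then the frames $F\in\cS$ with $f(F)\le\tau+k\eta$ and $|F\cap P|>jt/2$ form a dense family.
\end{itemize}
Indeed, $\tau(f-\eta\mathbf 1_P)\le\rho k\mu(f-\eta\mathbf 1_P)\le\tau+\eta^2-k\eta|P|/n$. So a dense family satisfies both $f(F)-\eta|F\cap P|\le\tau+2\eta^2-k\eta|P|/n$ and $f(F)\ge\tau-\eta^2$, and these inequalities give $(\dagger)$.

For $x\ge k\eta$, let $m(x)$ be the largest $m$ for which there is a dense family of frames $F\in\cS$ with $f(F)\le\tau+x$, each containing $m$ vertices with $f\ge1-x$. The function $m$ is non-decreasing and at most $k$. Applying $(\dagger)$ to $P=f^{-1}(1)\sm Y$ gives $m(k\eta)\ge2$. Fix $x\in[k\eta,6^kk\eta]$ with $m(x)=m(6x)$, and a family $\cA$ attaining $m(x)$.

Almost all frames with $f(F)\le\tau+x$ have $f(B)\le1+2x$ for every block $B$, since otherwise substituting standard blocks contradicts the definition of $\tau$. Assume this of all $F\in\cA$. Then each such $F$ has two blocks with $f\ge1-x$, and deleting them leaves a context $T_F$ with $f(T_F)\le\tau-2+3x$. For almost all $F\in\cA$, only $o(n^s)$ blocks $B\in X_{T_F}$ have $f(B)<1-4x$. Otherwise we could complete the resulting windows by standard blocks, and obtain a dense family with $f<\tau-x$.

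Apply Lemma~\ref{lem:base}, with $h=\min(1,f/(1-4x))$, and then Lemma~\ref{lem:spread}. Since there are boundedly many settled labellings, we may pass to a dense subfamily of $\cA$ for which we always obtain the same labelling $\sigma$. We have
\begin{equation}\label{eq:dominate}
f\ge(1-4x)\sigma/(p-1)
\end{equation}
outside a set of $o(n)$ vertices, and we may assume that the frames of $\cA$ avoid this set and share one pattern. Their blocks then have $\sigma$-weight at most $p-1$, and the two deleted blocks have $\sigma$-weight exactly $p-1$.

No block $B$ of these frames has two vertices in $M$. Such a block would have $f(B)\ge1-4x$, and no vertex with $f\ge1-x$. Replacing it by a standard block would give a dense family with $f\le\tau+5x$. Almost all its members have $f\ge\tau-x$, so the new block contains a vertex with $f\ge f(B)-2x\ge1-6x$. This contradicts $m(6x)=m(x)$. By Lemma~\ref{lem:side}, the block weights of the frames in $\cA$ therefore form a state $g$. Let $\theta$ be its total.

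Call a vertex \emph{cheap} if $f\le\sigma/(p-1)+4x$ there. Each class has $\Omega(n)$ cheap vertices. This is clear for $A$, and almost all zeros of $f$ lie in $Z$. If $p=3$, apply $(\dagger)$ with $j=2$ to the vertices of $(A\cup M)\sm Y$ satisfying~\eqref{eq:dominate}. We obtain a dense family of frames in which some block with $f\le1+2x$ contains two of these vertices. Both must be cheap vertices of $M$.

The family $\cA$ shows that $\tau\ge\theta/(p-1)-O(x)$, where the implicit constants now depend only on $k$. Completing $g$-windows of cheap vertices by standard blocks gives $\tau\le\theta/(p-1)+O(x)$. As $x\ll\rho-1$, it follows from~\eqref{eq:dominate} that
\[ k\mu(\sigma)\le\frac{(p-1)(\tau+\eta^2)}{\rho(1-4x)}<\theta. \]
Finally, suppose that $\cS$ has a rich frame of $\sigma$-weight less than $\theta$. Realise the pattern from Lemma~\ref{lem:wall} with cheap vertices, and complete it by standard blocks. This gives a dense family with $f\le(\theta-1)/(p-1)+O(x)<\tau$, a contradiction.
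\end{proof}

It remains to deal with frames which are not rich.

\begin{lemma}\label{lem:exact}
Let $\sigma$ have a state $g$ with total $\theta$. Suppose that $k\sigma(V)\le\theta n+o(n)$ and that every rich frame of $\cS$ has weight at least $\theta$. Then, after deleting a bounded set, every frame of $\cS$ has weight at least $\theta$. Moreover, the block weights of each frame of $\cS$ with weight $\theta$ form a state in which more than $t/2$ entries equal $p-1$.
\end{lemma}

\begin{proof}
Now call a block \emph{standard} if it has at least $s-1$ vertices in $Z$. By~\eqref{eq:window}, the frames of $\cS$ with weight $\theta$ form a dense family. Let $\theta'\le\theta$ be the least weight taken by a plentiful subfamily of $\cS$, and delete a bounded set so that no lighter frame remains. Call the frames of $\cS$ with weight $\theta'$ \emph{minimal}. Their blocks have weight at most $p-1$, as they can be replaced by standard blocks.

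The class sizes give $\theta>t/2$ if $p=2$, and $\theta>3t/2$ if $p=3$. So any $t$ numbers from $\{0,\dots,p-1\}$ with total $\theta$ include more than $t/2$ equal to $p-1$. For $p=2$ this finishes the proof, since every frame is rich and there is only one such list up to order. So let $p=3$. Then $\nu_A>\nu_M$, and hence $\theta\ge3\nu_M+2$.

Let $T$ be obtained from a minimal frame by deleting two blocks of weight $2$. By minimality, every block of $X_T$ has weight at least $2$. Lemma~\ref{lem:base} with $h=\sigma/2$ and Lemma~\ref{lem:spread} give a labelling $\sigma'$ obeyed by all contexts with the $\sigma'$-pattern of $T$. Denote its classes by $Z',M',A'$. There are boundedly many possibilities for $\sigma'$. For $t\ge3$, if one of them does not arise from two disjoint contexts $T$, then deleting one of its contexts eliminates it. So after a further bounded deletion, we need only consider labellings $\sigma'$ such that each vertex is avoided by some $T$ giving $\sigma'$.

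By Lemma~\ref{lem:base}, we have $A'\subseteq A$ and $M'\subseteq A\cup M$ up to $o(n)$ vertices. So $|Z\cap Z'|=\Omega(n)$ and, since $A$ is small, $|M\cap M'|=\Omega(n)$ if $M'\ne\emptyset$. Any $v\in A'$ forms a block of some $X_T$ with vertices of $Z\cap Z'$. Any $v\in M'$ does so with one vertex of $M\cap M'$ and vertices of $Z\cap Z'$. Hence $A'\subseteq A$ and $M'\subseteq A\cup M$ exactly, and so $Z\subseteq Z'$.

Suppose that $M'=\emptyset$. Each block of $T$ has at most one vertex in $A'$, so $\sigma'$ has a state with total $r=|T\cap A'|+2\le\theta'/2$. By~\eqref{eq:window} for $\sigma$, there is a frame of $\cS$ inside $Z\cup M$, and its $\sigma'$-weight is $0$. Lemma~\ref{lem:wall} for $\sigma'$ then gives a window with at most $r-2$ vertices in $A'$ and the rest in $Z$. A standard block completes this to a frame of $\sigma$-weight at most $2r-2<\theta'$, a contradiction.

So $\sigma'$ has three classes, $\sigma'\le\sigma$, and each class has $\Omega(n)$ \emph{neutral} vertices, at which $\sigma'=\sigma$. A context of neutral vertices with the $\sigma'$-pattern of $T$ extends to a frame of $\sigma$-weight at most $\sigma'(T)+4$. By minimality, $\sigma'=\sigma$ on $T$. By Lemma~\ref{lem:side}, there are contexts $T^*$ obeying $\sigma'$ which consist of $\theta'-4$ vertices of $M\cap M'$ and vertices of $Z$, and they can avoid any given vertex. Add a block with two vertices in $M\cap M'$ and the rest in $Z$, and then a standard block. The result is a minimal frame with at most one vertex in $A$.

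If there is no context $T$ as above, then every minimal frame has at most one vertex in $A$. So in either case there is such a minimal frame $F$. Suppose that $\theta'<\theta$, so that $F$ is not rich. Repeatedly replace a block missing $M$ by a block containing a vertex of $M$ and $s-2$ vertices of $Z$, starting with the block meeting $A$ if there is one. After each step the frame has at least as many vertices in $M$ as in $A$. The first rich frame obtained has at most $\nu_M$ vertices in $A$ and at most $\nu_M+1$ in $M$. Its weight is at most $3\nu_M+1<\theta$, a contradiction. Thus $\theta'=\theta$.

The vertices of $T^*$ can now be regrouped into a context belonging to the state $g$. So Proposition~\ref{prop:sum}(i) applies to edges containing $T^*$ for both $\sigma$ and $\sigma'$. Suppose that $\sigma'(v)\ne\sigma(v)$, and choose $T^*$ avoiding $v$. Add a mixed set of $2s-2$ neutral vertices to $v$ to form a set $D$ with $\sigma'(D)\equiv-1$. Then $N(T^*\cup D)$ lies in $A'\subseteq A$, and yet it avoids $A$ because $\sigma(D)\not\equiv-1$. This contradiction shows that $\sigma'=\sigma$.

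Finally, take any minimal frame and replace its blocks of weight $2$ by standard blocks. By minimality the weights are unchanged. Applying what we have proved to the new frame, and then Lemma~\ref{lem:side}, shows that these weights form a state.
\end{proof}

\subsection{Proof of the structure lemma (Lemma~\ref{lem:structure})}

Since $\cS$ is extremal, Lemma~\ref{lem:optimal} applies to sets $Y$ with $|Y|/n$ smaller than any given constant. There are boundedly many pairs of a labelling and a state, so one pair occurs for arbitrarily small constants. It satisfies the hypotheses of Lemma~\ref{lem:exact}. Let $R$ consist of $R_1$ and the set deleted there, and put $\sigma=0$ on $R$. Note that $\vphi(F)=k(\sigma(F)-\theta)$ for a frame $F$, and that every list $g$ in the statement is a state.

\medskip
(a) Only the last assertion needs proof. Take a dense family of frames of $\cS-R$ with block weights $g$. Replace a lightest block by a block with $s-1$ vertices in $A$. This increases the weight unless $s=2$ and $\theta=t(p-1)$. In that case, every frame of $\cS-R$ can be turned into a frame of weight $\theta$ by substituting standard blocks one at a time. By~\eqref{eq:window}, every frame adjacent to a frame of weight $\theta$ also has weight $\theta$, since a pair of weight $\equiv-1$ has weight $p-1$. So $\vphi$ vanishes on $\cS-R$.

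\medskip
(b) Take a context $T$ obeying $\sigma$ and a disjoint $(s-1)$-set $S$ of weight $p-1-c$. Their basic set is $\sigma^{-1}(c)\sm(T\cup S)$. Two disjoint choices suffice.

\medskip
(c) By~\eqref{eq:window}, a standard block which replaces a block of weight $p-1$ contains a vertex of $A$. This proves the last assertion, and also flexibility at the positions with $g_i=p-1$. If $g_i<p-1$, replace the $i$th block of $F\in\cT(g)$ by an $(s-1)$-set $S$ of weight $g_i$. Moving a vertex of $Z$ to $S$ from a block meeting $A$ regroups this $(k-1)$-set as a $g$-window and a set of weight $p-1$. So its neighbourhood lies in $Z$, which proves flexibility.

For linkedness, first make every block of weight $p-1$ standard, so that the pattern is fixed. Single out one vertex of $A$. By~\eqref{eq:window}, any set with the pattern of the other $k-1$ vertices has its neighbourhood in $A$. We can therefore change these vertices one at a time, as in the proof of Lemma~\ref{lem:wall}, avoiding any bounded set.

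\medskip
(d) Property (S1) is clear. For (S2), let $\cA$ consist of the frames of $\cT(g)$ whose blocks of weight $p-1$ are all standard, and choose $i$ with $g_i=p-1$. Given $u$, build a new $i$th block $S+u$ from $u$, from $s-2$ vertices of $Z$ and from one further vertex. By~\eqref{eq:window} it has weight $p-1$, as does every block $S+y$ completing the same window.

For (S3), let $|Y|\le\gamma n/10$ and $\vphi(Y)=o(n)$, and let $x_c$ be $k$ times the proportion of $V\sm Y$ in class $c$. Then $\sum_cx_c=k$ and $\sum_ccx_c=\theta$. We claim that $(x_c)$ is a convex combination of the class counts of patterns allowed in $\cT(g)$. For $p=2$ it equals the only such count. For $p=3$, these patterns have any number from $1$ to $\nu_A$ of vertices in $A$. We have $x_2>t/2\ge1$, and $x_2<\nu_A$ because $x_1>t/2>\nu_M$. This proves the claim.

So, given $f:V\sm Y\to[0,1]$ and $\eps>0$, it suffices to find for each pattern a dense family of frames on which $f$ exceeds the sum of the $k$ relevant class means by at most $k\eps$. Choose a place for a non-zero vertex in each of two blocks of weight $p-1$. Fill all other places with vertices at which $f$ is at most the class mean plus $\eps$. For $j=1,2$, let $\mu_j$, $m_j$ and $q_j$ be the mean, median and $\eps$-quantile of $f$ on the class of the $j$th chosen place. Then $q_j+m_j\le2\mu_j+2\eps$, so by symmetry we may assume that $q_1+m_2\le\mu_1+\mu_2+2\eps$. Fill the first place with a vertex where $f\le q_1$. By~\eqref{eq:window}, the neighbourhood of the resulting set lies in the second class. That class is small, so $\Omega(n)$ neighbours outside $Y$ have $f\le m_2$. This proves (S3).

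Finally, let $P,P'$ be parts of a suitable partition lying in one class. Some pattern allowed in $\cT(g)$ has a place for a vertex of $A$ and another place for a vertex of this class. Fill the second place from $P$ or from $P'$, and the remaining $k-2$ places arbitrarily. The two $(k-1)$-sets have $\Omega(n)$ common neighbours in $A$. By the pigeonhole principle, $\Lambda(\cP)$ contains the difference of the unit vectors of $P$ and $P'$. So membership of $\ind(X)$ depends only on the class counts of $X$. If $k$ divides $|X|$ and $\vphi(X)=0$, subtract $|X|/k$ times the class count of a frame of $\cT(g)$. What remains is zero if $p=2$, and a multiple of $(1,-2,1)$ if $p=3$. The latter vector is the difference between the counts of frames with two vertices and with one vertex in $A$, and both kinds are dense in $\cT(g)$ by~\eqref{eq:window}. \qed

\section{An algorithm to recognise Hamiltonian $k$-graphs}\label{sec:algo}

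\begin{proof}[Proof of Theorem~\ref{thm:algo}]
Take $K$ from Theorem~\ref{thm:test}, and solve instances of bounded order by exhaustive search. For larger $n$ it suffices to check whether every $K$-test partition is $K$-good.

For each $R$ with $|R|\le K$, compute the components of $H-R$. As in Section~\ref{sec:proof}, their number is bounded in terms of $k$, so we can examine every union $\cS$ of them. Its basic sets can be listed directly. Its lattice classes can be found by solving systems of linear equations over the integers, which takes polynomial time~\cite{KB}. So all $K$-test partitions can be listed in polynomial time.

Each such partition has at most $2^K$ parts, and can be checked by dynamic programming. Build the walk one block at a time, recording only its first $K+t$ blocks, its last $K+t$ blocks and the number of vertices used from each part. There are polynomially many such records, and they determine whether the walk can be extended or closed as required.
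\end{proof}

\section{Hardness below the threshold}\label{sec:hard}

As in~\cite{KRS,Szy}, we hide a matching problem behind a space barrier. Our barrier is not valid for all edges, so we use a parity obstruction to force every Hamilton cycle into the part of the hypergraph where it is valid. The notation in this section is independent of that used above.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
The problem clearly lies in NP. We label vertices by elements of $\ZZ_2\times\ZZ_2=\{0,a,b,h\}$, where $a=b+h$. The label of a set is the sum of the labels of its vertices. Choose $j\in\{1,2\}$ with $t+j$ odd, and put $\beta=t+j-3$ and $\theta=t\beta+2$. Give the labels $0,h,b,a$ the weights $0,2,\beta,\beta+2$ respectively. These weights are subadditive, so the total weight $w(X)$ of the vertices in a set $X$ is at least the weight of its label. Consider the words
\[ \mathbf u=b^{t-1}\qquad\text{and}\qquad\mathbf v=a^{t-3}\,h\,h',\quad\text{where }h'=(j-1)h. \]
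In each of $\mathbf ua$ and $\mathbf va$ the letters sum to $g:=tb+h$, and their weights sum to $\theta$.

Let $L=tk(\beta+2)$. Take $2L$ disjoint copies of an instance of three-dimensional matching~\cite{Karp}. This shows that, given a $3$-graph $G$ and a multiple $N\le|V(G)|$ of $t$, it is NP-hard to distinguish whether $G$ has a matching of size $N$ or has none of size $N-L$.

\medskip\noindent\emph{The construction.} Let $q$ be a large constant multiple of $|V(G)|+|E(G)|$, and consider the cyclic word
\[ \mathbf u\,a\,\mathbf u\,a\cdots a\,\mathbf u\ x\ \mathbf v\,a\,\mathbf v\,a\cdots a\,\mathbf v\ y, \]
with $2jq$ copies of $\mathbf u$ and $2(t-1)q$ copies of $\mathbf v$, where $x=(t-3)h$ and $y=a$. Lengthen $N$ copies of $\mathbf u$, not including the first or last, to $b^t$. Replace each letter by a block of new vertices, one with that label and $s-1$ with label $0$. As an exception, $(t-2)(t-1-j)q$ of the letters $a$ in the part formed by the copies of $\mathbf v$ instead receive one vertex labelled $b$, one labelled $h$ and $s-2$ labelled~$0$. Call the resulting cycle the \emph{template}, and let $B_x$ and $B_y$ be the blocks of $x$ and $y$.

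The template has $n=2k(t+j-1)q+sN$ vertices, a multiple of $k$. Direct counting shows that each of the labels $a,b,h$ occurs $\theta q+O(N+1)$ times. The label $0$ occurs more often, as $\theta<t(t+j-1)$ and $k\ge2t$.

Let $H$ have the vertex set $V$ of the template, and three kinds of edges.
\begin{itemize}
\item The \emph{ordinary} edges are all $k$-sets with label $g$.
\item The \emph{special} edges are the $2t$ edges of the template containing $B_x$ or $B_y$.
\item Identify $V(G)$ with vertices labelled $0$. Extend each edge of $G$ to a \emph{light} edge by adding $t$ private vertices labelled $b$ and $k-t-3$ private vertices labelled $0$. All vertices of light edges are chosen outside the special edges.
\end{itemize}
Every $(k-1)$-set forms an ordinary edge with all other vertices of some label. Since
\[ \frac{\theta}{2k(t+j-1)}=\frac1{2s}-\frac{t-1}{k(t+j-1)}\ge\frac1{2s}-\frac1k+\frac1{tk}>c, \]
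our choice of $q$ gives $\delta(H)\ge cn$.

Every edge of the template is ordinary or special, except for the $N$ lengthened copies of $\mathbf u$. If $G$ has a matching of size $N$, then we can permute vertices of equal label outside the special edges so that these copies become light edges. So $H$ has a Hamilton cycle.

\medskip\noindent\emph{The converse.} Suppose that $H$ has a Hamilton cycle $C$. Call an edge \emph{odd} if its label is not in $\{g,g+h\}$. Let $e_1,\dots,e_t$ be the template edges containing $B_x$, in order. Counting letters $a$ and $b$ shows that all of them are odd except $e_{t-1}$, which has label exactly $g$ by the choice of $x$. Of the template edges containing $B_y$, only the $(t-1)$th is odd. So $H$ has exactly $t$ odd edges.

The edges of the template split into $t$ perfect matchings by taking every $t$th edge. The distance from $B_x$ to $B_y$ is divisible by $t$, so each of these matchings has exactly one odd edge. Comparing labels modulo $h$, every perfect matching of $H$ contains an odd edge. Since $C$ also splits into $t$ perfect matchings, it uses all $t$ odd edges.

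The edges $e_i$ with $i\ne t-1$ all contain $B_x$, and their intersection sizes determine their relative places on $C$. So $C$, suitably oriented, has consecutive blocks $B_1,\dots,B_{2t-1}$ with $e_i=B_i\cup\dots\cup B_{i+t-1}$ for these $i$. They agree with the template blocks, except possibly in the way that $B_{t-2}\cup B_{t-1}$ and $B_{2t-2}\cup B_{2t-1}$ are split. The remaining edge of $C$ through $B_x$ must have label $g$, so the labels of $B_{t-1}$ and $B_{2t-2}$ sum to $b+h$. The first lies in $\{0,b\}$ and the second in $\{0,h\}$, so they are $b$ and $h$. Hence the labels of $B_1,\dots,B_{2t-1}$ spell $\mathbf u\,x\,\mathbf v$.

Remove from $C$ the $t$ edges containing $B_x$ and the $t$ edges containing a fixed vertex of $B_y$. Two arcs remain, possibly empty, and they consist of ordinary and light edges. A light edge has no block labelled $a$ or $h$. So, by induction, the labels along the arc following $e_t$ repeat $\mathbf va$, and every edge of this arc has weight at least $\theta$.

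Now move backwards from $e_1$ along the other arc. By induction, any $t-1$ consecutive blocks are all labelled $b$, apart from at most one labelled $a$. So each edge of this arc is either ordinary with weight at least $\theta$, or light with weight $\theta-2$ and all its blocks labelled $b$. If two of these light edges intersected, then all edges between them would have label $tb\ne g$, and so would be light. But consecutive edges share $\ell>2$ vertices, whereas distinct light edges share at most two. So the light edges of $C$ correspond to a matching in $G$, of size $N'$ say.

Summing edge weights over $C$ and over the template gives
\[ \theta(n/s-2t)-2N'\le t\,w(V)\le\theta(n/s-2t)-2N+2L. \]
Hence $N'\ge N-L$, which completes the reduction.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

We have not determined $c^*(k,\ell)$ exactly for $t\ge3$: Corollary~\ref{cor:threshold} leaves an interval of length less than $1/k$. The first open case is $(k,\ell)=(6,4)$, where the bounds are $1/6$ and $1/4$. Below codegree $n/2s$ a barrier can involve a group of order four, and Section~\ref{sec:hard} shows that a sparse set of edges can then help to overcome it. So closing the gap will need more than an extension of Lemma~\ref{lem:structure}.

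Our proof gives no explicit value for $K$, and our algorithm only decides whether a Hamilton $\ell$-cycle exists. For $(k,\ell)=(4,2)$ and codegree close to $n/2$, Garbe and Mycroft~\cite{GM} also showed how to find the cycle. It would be interesting to do this throughout the range of Theorem~\ref{thm:algo}.

\end{document}
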